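\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\def\BZ{\mathbb{Z}} \def\BQ{\mathbb{Q}} \def\BR{\mathbb{R}} \def\BC{\mathbb{C}}
\def\BA{\mathbf{A}} \def\BT{\mathbb{T}} \def\CO{\mathcal{O}}
\def\GL{\mathrm{GL}} \def\SL{\mathrm{SL}} \def\PGL{\mathrm{PGL}}
\def\SO{\mathrm{SO}} \def\Sym{\mathrm{Sym}} \def\Ad{\mathrm{Ad}}
\def\can{\mathrm{can}} \def\Pet{\mathrm{Pet}} \def\RN{\mathrm{N}}
\def\fn{\mathfrak{n}} \def\fm{\mathfrak{m}} \def\fl{\mathfrak{l}}
\def\fq{\mathfrak{q}} \def\fH{\mathfrak{H}} \def\fP{\mathfrak{P}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

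\begin{document}

\title{Theta series and canonical periods under quadratic base change}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Central values, Gross period and Hida canonical period}

A formula of Gross \cite{Gro87} writes the central value of a
Rankin--Selberg $L$-function as a period times the square of a finite sum
of values of a quaternionic modular form. Such formulas are now available
for Hilbert modular forms of any even weight \cite{Wal85,CST14,Hung}. Let
$f$ be a Hilbert newform of level $\fn$, and let $\phi_f$ be its transfer
to a totally definite quaternion algebra of discriminant $\fn^-$, scaled to
be primitive at a prime $p$. The period in the formula is the
\emph{Gross period}
$$\Omega_{f,\fn^-}=\frac{\langle f,f\rangle_\Pet}{\langle\phi_f,\phi_f\rangle}.$$

A second period comes from Hida's study of congruences \cite{Hid81}. Let
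$\BT$ be the Hecke algebra on cusp forms of level $\fn$ over a $p$-adic
coefficient ring $\CO_f$, and let $\lambda_f:\BT\to\CO_f$ be the character
given by $f$. If $\eta_f$ generates
$\lambda_f(\mathrm{Ann}(\ker\lambda_f))$, the \emph{canonical period} is
$$\Omega_f^\can=\frac{\langle f,f\rangle_\Pet}{\eta_f}.$$
For elliptic modular forms the two periods were compared by Vatsal
\cite{Vat03}, Pollack and Weston \cite{PW11}, and Chida and Hsieh
\cite{CH18}. The multiplicity one theorem behind this comparison was
extended to totally real fields by Wang \cite{Wang}.

\subsection{Periods under quadratic base change}

We give a short proof of the following theorem of Lv and Xie. Write
$\rho_f$ for the $p$-adic Galois representation of $f$, and $\bar\rho_f$
for its reduction.

\begin{thm}[{\cite[Theorem 1.2]{LX}}]\label{thm:main}
Let $F'/F$ be a quadratic extension of totally real fields. Let $f$ be a
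Hilbert newform over $F$ of parallel even weight $k$, level $\fn$ and
trivial central character, with base change $f'$ to $F'$. Let
$p\geq\max(k+2,7)$ be a prime that is unramified in $F'$ and prime to
$\fn$, and suppose that $f$ is ordinary above $p$. If $[F:\BQ]$ is odd,
suppose that some prime $\fq\,\|\,\fn$ splits in $F'$. Assume moreover:
\begin{enumerate}
\item $\bar\rho_f$ is absolutely irreducible on $G_{F'(\zeta_p)}$, and
hence on $G_{F'(\sqrt{p^*})}$ for $p^*=(-1)^{(p-1)/2}p$.
\item If $k=2$, no Hecke eigenvalue of $f$ or $f'$ at a prime above $p$
has square congruent to $1$.
\item For both $f$ and $f'$, one has $\RN\fl\not\equiv-1\pmod p$ at every
prime $\fl$ of the level where inertia acts absolutely irreducibly on the
residual representation.
\item $\rho_f$ lifts $\bar\rho_f$ minimally.
\end{enumerate}
Then $\Omega_{f'}^\can/(\Omega_f^\can)^2$ is a $p$-adic unit.
\end{thm}

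Minimality is meant in the usual sense \cite{Fuj}. We use it only at the
primes $\fl\nmid p$. There it says that either $\rho_f(I_\fl)$ is finite of
order prime to $p$, or $f$ is special at $\fl$ and $\bar\rho_f|_{I_\fl}$ is
not semisimple.

The proof in \cite{LX} goes through the anticyclotomic Iwasawa main
conjecture over $F$ and over $F'$. It therefore rests on the Eisenstein
congruences of Wan \cite{Wan} and on an Euler system argument. Earlier,
Tilouine and Urban \cite{TU} had proved a relation between cohomological
periods when $F=\BQ$, under other hypotheses. They combined the
non-vanishing of anticyclotomic twists modulo $p$ with Hida's linear form
\cite{Hid99} on the cohomology of a Hilbert modular surface.

Our proof involves no main conjecture, Selmer group or $p$-adic
$L$-function. Let $\chi$ be the quadratic character of $F'/F$. Put
$\fn^-=1$ if $[F:\BQ]$ is even, and $\fn^-=\fq$ otherwise. We show that the
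$p$-adic valuations of the periods satisfy
\begin{align}
\ord\Omega_{f',\fn^-\CO_{F'}}&\leq
 \ord\Omega_{f,\fn^-}+\ord\Omega_{f\otimes\chi,\fn^-},\label{eq:upper}\\
\ord\Omega_{f',1}&\geq 2\ord\Omega_f^\can.\label{eq:lower}
\end{align}
The theorem follows at once, because \eqref{eq:lower} also applies to
$f\otimes\chi$, and Gross periods agree with canonical periods.

Inequality \eqref{eq:upper} comes from factoring one central value, as in
\cite{TU}. Inequality \eqref{eq:lower} takes the place of the main
conjecture. Lift $f$ by the theta correspondence to the totally definite
quaternion algebra over $F'$ of discriminant $1$. Each value of the lift is
the Petersson product of $f$ with a theta series having integral
coefficients, so it is divisible by $\Omega_f^\can$. On the other hand, the
Rallis inner product formula shows that the lift is $\sqrt{\Omega_{f',1}}$
times a primitive form. One Schwartz function, given in \eqref{eq:test},
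handles all the bad primes, whatever the ramification of $f$ and of $F'/F$.

The principle of playing the integrality of a theta lift against its norm
is taken from Prasanna \cite{Pra06}. The lift is the quaternionic form of
the Doi--Naganuma lift, whose periods for $F=\BQ$ are studied by Hida in
\cite{Hid}. Besides classical facts on automorphic forms and theta lifts, we
quote Wang's multiplicity one theorem (Theorem \ref{thm:wang}) and Hung's
results on central values (Theorem \ref{thm:hung}). The proof in \cite{LX}
depends on these two papers as well.

Section \ref{sec:quat} contains what we need about quaternionic forms. We
prove \eqref{eq:upper} in Section \ref{sec:values} and \eqref{eq:lower} in
Section \ref{sec:theta}, and we conclude in Section \ref{sec:end}.

\subsection*{Notations}

Throughout, $p\geq\max(k+2,7)$ is unramified in $F'$ and prime to $\fn$,
and condition 1 holds. Ordinarity and conditions 2--4 are needed only for
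Theorem \ref{thm:wang}.

Fix an isomorphism $\BC\simeq\overline{\BQ}_p$. Let $\CO\subset\BC$ be the
valuation ring, $\fP$ its maximal ideal and $\ord$ the valuation. A
\emph{unit} is an element of $\CO^\times$, and $a\sim b$ means that $a/b$ is
a unit. Put $d=[F:\BQ]$, $\BA=\BA_F$ and
$n(b)=\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$. We write
$\widehat F$ for the finite adeles, $\CO_v$ for the integers of $F_v$,
$\varpi_v$ for a uniformizer, and $[G]=G(F)\backslash G(\BA)$. All
$L$-functions are unitarily normalized and have no archimedean factors. A
superscript $S$ removes the factors above $S$.

We give $\CO_v$ volume $1$, and $\SL_2(\CO_v)$ and $\PGL_2(\CO_v)$ volume
$1-\RN v^{-2}$. The measures on $\SL_2(\BR)$ and $\PGL_2(\BR)^+$ push
forward to $\pi\,d\mu$ on the upper half plane $\fH$, where
$d\mu=y^{-2}dx\,dy$. For the Hamilton quaternions,
$\mathbb{H}^\times/\BR^\times$ has volume $\pi^2$. The resulting adelic
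measures are the Tamagawa measures up to powers of $2$ and of $\sqrt{D_F}$,
which are units.

\section{Automorphic forms on definite quaternion algebras}\label{sec:quat}

The results of this section will be applied to each of $(F,f)$,
$(F,f\otimes\chi)$ and $(F',f')$. We state them for $(F,f)$.

\subsection{Normalizations}

Let $G$ be an adelic Hilbert modular form of weight $k$, level $U_0(\fn)$
and trivial central character. Its classical components $G_x$, for
$x\in\GL_2(\widehat F)$, are defined by
$G(g_\infty x)=(G_x|_kg_\infty)(i,\dots,i)$, where the slash operator
includes the factor $\det^{k/2}$. Up to units, the Fourier coefficients
$\mathbf a(\mathfrak a,G)$ indexed by ideals are those of the $G_x$ with
$x=\diag(t,1)$ and $t_p=1$. We take $\mathbf a(\CO_F,f)=1$. The product
$\langle G,f\rangle_\Pet$ is the integral of $G\bar f\,d\mu$ over
$$Y=\GL_2(F)^+\backslash\fH^d\times\GL_2(\widehat F)/\widehat F^\times U_0(\fn).$$
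A further factor of the form $c(k)^d$ would not affect Theorem
\ref{thm:main}.

Let $\Pi$ be the representation generated by $f$. For finite $v$ we realize
$\Pi_v$ in the Kirillov model of an additive character of conductor
$\CO_v$, with norm $\|\xi\|^2=\int|\xi(y)|^2|y|^{-1}dy$. The new vector
$\xi_v$ is supported in $\CO_v$, equals $1$ on $\CO_v^\times$, and is
$\CO$-valued if $v\nmid p$. Let $S$ be a finite set of primes containing
those of $\fn$. By the Rankin--Selberg method
\cite[Proposition 5]{Wal85}, the norm of $f$ in $L^2([\PGL_2])$ satisfies
\begin{equation}\label{eq:RS}
\|f\|^2\sim\pi^{-kd}\,\frac{L^S(1,\Ad f)}{\zeta_F^S(2)}\prod_{v\in S}\|\xi_v\|^2 .
\end{equation}

Let $\fn^-$ be a product of distinct primes exactly dividing $\fn$, whose
number has the parity of $d$. Let $B$ be the totally definite quaternion
algebra of discriminant $\fn^-$, and $R$ an Eichler order of level
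$\fn/\fn^-$. An isomorphism $R_p\simeq M_2(\CO_F\otimes\BZ_p)$ gives a
splitting $\iota_\sigma:B\otimes_\sigma\BC\simeq M_2(\BC)$ for each
$\sigma:F\to\BC$. Through these splittings, $B_\infty^\times$ acts on
$V_k(\BC)=\bigotimes_\sigma\Sym^{k-2}\BC^2$ by
$\varrho=\bigotimes_\sigma(\Sym^{k-2}\otimes\det^{1-k/2})$. The formula
$(u^{k-2},w^{k-2})=\det(u,w)^{k-2}$ on each factor defines an invariant
symmetric bilinear form, which is perfect on $V_k(\CO)$.

A \emph{form} on $B$ is a function
$\phi:\widehat B^\times/\widehat F^\times\to V_k(\BC)$ that is right
invariant under an open subgroup containing $R_p^\times$ and satisfies
$\phi(\gamma b)=\varrho(\gamma)\phi(b)$ for $\gamma\in B^\times$. It is
\emph{integral} if $\phi(b)\in V_k(\CO)$ whenever $b_p=1$. It is
\emph{primitive} if moreover these values are not all zero modulo $\fP$.
Both properties are preserved by right translation away from $p$. The forms
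of level $\widehat R^\times$ in the Jacquet--Langlands transfer of $\Pi$
make up a line, and $\phi_f$ denotes a primitive vector on it. For forms of
this level put
$$\langle\phi_1,\phi_2\rangle=
\sum_{b\in B^\times\backslash\widehat B^\times/\widehat F^\times\widehat R^\times}
\frac{(\phi_1(b),\phi_2(b))}{\#\Gamma_b},\qquad
\Gamma_b=(B^\times\cap b\widehat F^\times\widehat R^\times b^{-1})/F^\times .$$
This completes the definition of $\Omega_{f,\fn^-}$, up to a unit.

\subsection{Multiplicity one}

Take $\CO_f\subset\CO$ finite over $\BZ_p$ and sufficiently large. Let $M$
be the module of $\CO_f$-integral forms of level $\widehat R^\times$, let
$\BT^B$ be its Hecke algebra, and let $\fm$ be the maximal ideal given by
$f$.

\begin{thm}[{\cite[Theorem 9.1]{Wang}}, at minimal level]\label{thm:wang}
Suppose that $f$ is ordinary above $p$, that conditions 2 and 3 hold for
$f$, and that $\fn$ is the prime-to-$p$ Artin conductor $\fn_{\bar\rho}$ of
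$\bar\rho_f$. Then $M_\fm$ is free of rank one over $\BT^B_\fm$.
\end{thm}

This is an application of the Taylor--Wiles method in the form due to
Diamond \cite{Dia97} and Fujiwara \cite{Fuj}. We take Wang's hypotheses
$(\mathrm{CR}^+)$ and $(\fn^+\text{-DT})$ as they are written out in
\cite[Section 4]{LX}. They ask that $p>k+1$, that
$(\RN\mathfrak p-1)^{k-1}>5$ for a prime $\mathfrak p\mid p$, that
$\bar\rho_f$ be absolutely irreducible on $G_{F(\sqrt{p^*})}$ and ramified
at certain primes of $\fn$, and that $\fn/\fn_{\bar\rho}$ be prime to
$\fn_{\bar\rho}$. All of these hold here. The next deduction is standard;
compare \cite[Section 6]{CH18}.

\begin{cor}\label{cor:gross}
Under the same assumptions, $\Omega_{f,\fn^-}\sim\Omega_f^\can$.
\end{cor}

\begin{proof}
Since $\fn=\fn_{\bar\rho}$, every eigenform of level $\fn$ congruent to $f$
is new. Hence $\BT^B_\fm=\BT_\fm$ by Jacquet--Langlands. No $\Gamma_b$ has
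an element of order $p$, since $\zeta_p+\zeta_p^{-1}\notin F$. So
$\langle\ ,\ \rangle$ is perfect on $M$, and also on its orthogonal summand
$M_\fm$. The idempotent $e\in\BT_\fm[1/p]$ of $f$ acts by
$\phi\mapsto\langle\phi,\phi_f\rangle\phi_f/\langle\phi_f,\phi_f\rangle$,
so its exact denominator on $M_\fm$ is $\langle\phi_f,\phi_f\rangle$. Its
exact denominator on $\BT_\fm$ is $\eta_f$. These two modules are
isomorphic, so $\langle\phi_f,\phi_f\rangle\sim\eta_f$.
\end{proof}

\subsection{Depleted forms}

Suppose that $\fn^-=1$. For a form $\phi$ of any level, put
$$I(\phi)=\int_{B^\times\BA^\times\backslash B_\BA^\times}
(\phi(b^\infty),\phi(b^\infty))\,db .$$
For $v\nmid p$, let $e_{v,j}$ denote averaging over
$n(\varpi_v^{-j}\CO_v)$. This operator preserves integrality, and it
multiplies Kirillov functions by $\mathbf 1_{\varpi_v^j\CO_v}$. For a finite
set $S$ of primes not above $p$, put
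$$\phi_f^S=\prod_{v\in S}(1-e_{v,1})\,\phi_f .$$
Its Kirillov function at each $v\in S$ is $\mathbf 1_{\CO_v^\times}$. Part
(a) below is a variant of the elementary Ihara lemma for definite quaternion
algebras; compare \cite[Lemma 5.5]{CH18}.

\begin{lem}\label{lem:depleted}
\textup{(a)} The form $\phi_f^S$ is primitive.

\textup{(b)} If $S$ contains the primes of $\fn$, then
$$\Omega_{f,1}\,I(\phi_f^S)\sim
\pi^{(1-k)d}\,\frac{L^S(1,\Ad f)}{\zeta_F^S(2)}\prod_{v\in S}\vol(\CO_v^\times).$$
\end{lem}

\begin{proof}
(a) Let $v\in S$. By induction, $\phi=\phi_f^{S\smallsetminus\{v\}}$ is
primitive. Suppose that $\phi_f^S\equiv0\pmod\fP$. For $j\geq0$, the form
$(e_{v,j}-e_{v,j+1})\phi$ is $\xi_v(\varpi_v^j)$ times a translate of
$\phi_f^S$. Hence $\phi\equiv e_{v,j}\phi$ for all $j\geq0$. Regard the
reduction $\bar\phi$ as a function on $\{b:b_p=1\}$. It is fixed by
$n(F_v)$ and by an open subgroup, and therefore by the normal subgroup
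$\SL_2(F_v)$. It is also left invariant under the $\gamma\in B^\times$ of
norm $1$ with $\gamma\in1+pR_p$. By strong approximation, $\bar\phi(b)$
depends only on the reduced norm of $b$.

Thus, for almost all $\fl$, the operator $T_\fl$ acts on $\bar\phi$ as
$\RN\fl^{k/2-1}(\RN\fl+1)$ times translation by $\diag(\varpi_\fl,1)$. The
square of this translation fixes $\bar\phi$, because the centre does. So
$$\mathbf a(\fl,f)^2\equiv\RN\fl^{k-2}(\RN\fl+1)^2\pmod\fP .$$
By Chebotarev's theorem, all elements of $\bar\rho_f(G_{F(\zeta_p)})$ have
determinant $1$ and trace $\pm2$. The projective image of this group is then
a $p$-group and fixes a line, contrary to condition 1.

(b) Let $u$ be the volume of the image of
$U_0(\fn)\simeq\widehat R^\times$ in $\PGL_2(\widehat F)$. Then
$\|f\|^2\sim\pi^du\langle f,f\rangle_\Pet$ and
$I(\phi_f)\sim\pi^{2d}u\langle\phi_f,\phi_f\rangle$. Hence
$\Omega_{f,1}I(\phi_f)\sim\pi^d\|f\|^2$. Up to a scalar, the invariant
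bilinear form on $\Pi_v$ is $\int\xi(y)\xi'(-y)|y|^{-1}dy$, and $\xi_v$ is
real and even. So
$I(\phi_f^S)/I(\phi_f)=\prod_{v\in S}\vol(\CO_v^\times)/\|\xi_v\|^2$. Now
apply \eqref{eq:RS}.
\end{proof}

\section{Anticyclotomic central values}\label{sec:values}

Let $\fl\nmid p\fn$ be a prime of odd residue characteristic $\ell$. Let
$K/F$ be a CM extension in which the primes of $\fn^-$ are inert and the
primes of $p\fl\fn/\fn^-$ are split. Let $\Gamma^-_\fl$ be the maximal
$\BZ_\ell$-free quotient of the Galois group of the ring class tower of $K$
of conductor $\fl^\infty$. For a finite order character $\nu$ of
$\Gamma_\fl^-$, put
$$\mathcal L(f,\nu)=\pi^{-kd}L(\tfrac12,\Pi_K\otimes\nu).$$

\begin{thm}[{\cite[Theorem 4.12 and Theorem C]{Hung}}]\label{thm:hung}
\textup{(a)} If $\nu$ is ramified, then
$\mathcal L(f,\nu)\in\Omega_{f,\fn^-}\CO$.

\textup{(b)} If $F_\fl=\BQ_\ell$ and $\bar\rho_f|_{G_K}$ is absolutely
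irreducible, then $\mathcal L(f,\nu)\sim\Omega_{f,\fn^-}$ for all but
finitely many $\nu$.
\end{thm}

Here the branch character of \cite{Hung} is trivial, and the letters $p$ and
$\ell$ are interchanged. Part (a) is read off from the special value formula
(see also \cite{CST14}): the ratio $\mathcal L(f,\nu)/\Omega_{f,\fn^-}$ is a
unit times the square of an $\CO$-linear combination of coordinates of
integral values of $\phi_f$. Part (b) rests on the work of Cornut and Vatsal
\cite{CV05}.

\begin{prop}\label{prop:upper}
With $\fn^-$ as in the introduction, inequality \eqref{eq:upper} holds.
\end{prop}

\begin{proof}
Choose $\fl\nmid2p\fn$ inert in $F'$ with $F_\fl=\BQ_\ell$. Choose $K$ inert
at $\fn^-$, split at all other primes of $p\fl\fn D_{F'}$, and ramified at
some further prime. The last condition keeps $\bar\rho_f$ and
$\bar\rho_f\otimes\chi$ absolutely irreducible on $G_K$. By Theorem
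\ref{thm:hung}(b), there is a ramified $\nu$ with
$$\mathcal L(f,\nu)\sim\Omega_{f,\fn^-},\qquad
\mathcal L(f\otimes\chi,\nu)\sim\Omega_{f\otimes\chi,\fn^-}.$$
Put $K'=KF'$ and $\nu'=\nu\circ\RN_{K'/K}$. Since $\fn^-$ splits in $F'$,
Theorem \ref{thm:hung}(a) applies to $f'$, $K'/F'$, the prime $\fl\CO_{F'}$
and $\nu'$. It gives
$$\mathcal L(f,\nu)\,\mathcal L(f\otimes\chi,\nu)=\mathcal L(f',\nu')
\in\Omega_{f',\fn^-\CO_{F'}}\CO ,$$
which is \eqref{eq:upper}.
\end{proof}

\section{Theta lifts and Rallis inner product formula}\label{sec:theta}

\subsection{Petersson products with integral forms}

The following property of the canonical period is essentially due to Hida.
It is the only one that we use in this section.

\begin{lem}\label{lem:petersson}
Let $x\in\GL_2(\widehat F)$ with $x_p=1$, and let $\Gamma$ be a congruence
subgroup of $\SL_2(F)\cap xU_0(\fn)x^{-1}$. Let $\Theta$ be a holomorphic
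modular form of weight $k$ for $\Gamma$. Suppose that $\Theta|_k\gamma$ has
Fourier coefficients in $\CO$ for all $\gamma\in\SL_2(\CO_{F,(p)})$. Then
$$\int_{\Gamma\backslash\fH^d}\Theta\,\overline{f_x}\,y^k\,d\mu\in\Omega_f^\can\CO .$$
\end{lem}

\begin{proof}
Take the trace of $\Theta$ from $\Gamma\backslash\fH^d$ to the component of
$Y$ containing $x$, and extend it by zero. This gives a form $G$ of level
$U_0(\fn)$, and the integral equals $\langle G,f\rangle_\Pet$. Suppose that
$x'_p=1$ and $x\in\gamma x'\widehat F^\times U_0(\fn)$ with
$\gamma\in\GL_2(F)^+$. After scaling, $\gamma$ lies in
$\GL_2(\CO_{F,(p)})$. So $G_{x'}$ is a sum of forms $\Theta|_k\gamma$ with
such $\gamma$. Writing $\gamma=\gamma_1\diag(\det\gamma,1)$, we see that all
$\mathbf a(\mathfrak a,G)$ lie in $\CO$. Hecke operators preserve this
property.

There are finitely many Eisenstein eigensystems $(b_\fl)$ of this weight and
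level. As $\bar\rho_f$ is absolutely irreducible, each of them has
$b_\fl\not\equiv\mathbf a(\fl,f)\pmod\fP$ for some $\fl\nmid p\fn$. Applying
the corresponding operators $T_\fl-b_\fl$ makes $G$ cuspidal and multiplies
$\langle G,f\rangle_\Pet$ by a unit. Finally, take
$t\in\mathrm{Ann}(\ker\lambda_f)$ with $\lambda_f(t)=\eta_f$. It acts as
$\eta_f$ times the orthogonal projection to $\BC f$. Therefore
$\langle G,f\rangle_\Pet/\Omega_f^\can=\mathbf a(\CO_F,tG)\in\CO$.
\end{proof}

\subsection{The theta lift}

Put $\mathfrak r=1$ if $d$ is even. If $d$ is odd, let $\mathfrak r\nmid p$
be a prime inert in $F'$. Let $B_0$ be the totally definite quaternion
algebra over $F$ of discriminant $\mathfrak r$, with a maximal order $R_0$.
Then $B'=B_0\otimes_FF'$ has discriminant $1$. Choose a maximal order
$R'\supset R_0\otimes\CO_{F'}$, and use the splitting of $R'_p$ induced by
one of $R_{0,p}$. Let $S$ be the set of primes of $F$ dividing
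$2\mathfrak r\fn D_{F'}$, and $S'$ the set of primes of $F'$ above $S$. None
of them divides $p$.

Let $c$ generate $\mathrm{Gal}(F'/F)$. For $x\in B'$ put $x^*=\bar x^c$,
where the bar is the main involution. The space
$$X=\{x\in B':x^*=x\},\qquad Q(x)=\mathrm{nrd}(x),$$
is a totally positive definite quaternary quadratic space over $F$ with
discriminant character $\chi$. An element $h\in B'^\times$ acts by
$h\cdot x=hxh^*$, with similitude factor $s(h)=\RN_{F'/F}\mathrm{nrd}(h)$.
This identifies $B'^\times/F'^\times$ with $\mathrm{PGSO}(X)$.

Let $\psi$ be the standard character of $\BA/F$. Let $\omega$ be the Weil
representation of $\SL_2(\BA)$ on $\mathcal S(X_\BA)$, so that $n(b)$ acts
as multiplication by $\psi(bQ(x))$. Put
$(h\varphi)(x)=|s(h)|^{-1}\varphi(h^{-1}\cdot x)$ and $d_h=\diag(1,s(h))$.
Then
\begin{equation}\label{eq:commute}
\omega(g)(h\varphi)=h\big(\omega(d_h^{-1}gd_h)\varphi\big).
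\end{equation}
We now choose $\varphi=\bigotimes_v\varphi_v$, with values in the weight
space $V_k(\BC)$ of $B'$.

\medskip\noindent\emph{Real places.}
Let $\sigma_1,\sigma_2$ be the embeddings of $F'$ above $\sigma$. Use
$(\ ,\ )$ to identify $\mathrm{End}(\Sym^{k-2}\BC^2)$ with the product of
the two corresponding factors of $V_k(\BC)$. Put
$$P_\sigma(x)=\Sym^{k-2}(\iota_{\sigma_1}(x)),\qquad
\varphi_\sigma(x)=P_\sigma(x)e^{-2\pi Q(x)},\qquad P=\bigotimes_\sigma P_\sigma .$$
The entries of $P_\sigma$ are harmonic of degree $k-2$. We have
$P(h\cdot x)=\varrho(h)P(x)$ if $\mathrm{nrd}(h)=1$, and $P(x)\in V_k(\CO)$
if $x\in X\cap R'_{(p)}$. As $k$ is even, $\Sym^{k-2}\BC^2$ has an
orthonormal basis for $(\ ,\ )$ in which the unit quaternions act by real
matrices. In the resulting orthonormal basis of $V_k(\BC)$, the polynomial
$P$ has real coordinates. Hermitian products on $V_k(\BC)$ refer to this
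basis. Note that $|P_\sigma(x)|^2=(k-1)Q(x)^{k-2}$.

\medskip\noindent\emph{Primes $v\notin S$.}
Let $\varphi_v$ be the characteristic function of the unimodular lattice
$X_v\cap R'_v$. It is fixed by $R_v'^\times$ and by $U_v=\SL_2(\CO_v)$. Put
$\alpha_v=1$.

\medskip\noindent\emph{Primes $v\in S$.}
Put $\CO'_v=\CO_{F'}\otimes_{\CO_F}\CO_v$ and identify $R'_v$ with
$M_2(\CO'_v)$. Being an involution of the second kind, $*$ has the form
$x^*=J\,{}^tx^cJ^{-1}$ with $J$ Hermitian. We give $x\in X_v$ the
coordinates $a,b\in F_v$ and $z\in F'_v$ defined by
$$xJ=\begin{pmatrix}b&z\\z^c&a\end{pmatrix},\qquad
Q(x)=\frac{ab-\RN z}{\det J}.$$
On these Hermitian matrices $h$ acts by $A\mapsto hA\,{}^th^c$. Choose
$t\in F_v^\times$ so that $\psi^0(y)=\psi_v(ty/\det J)$ has conductor
$\CO_v$, and put $\alpha_v=\diag(t,1)$. Then
$\omega^0(g)=\omega(\alpha_vg\alpha_v^{-1})$ is the Weil representation of
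the form $ab-\RN z$ and the character $\psi^0$. For a large integer $m$, put
\begin{equation}\label{eq:test}
\varphi_v(a,z,b)=\RN v^{-m}\,\mathbf 1_{\varpi_v^m\CO_v}(a)\,
\mathbf 1_{\CO_v'^\times}(z)\,\mathbf 1_{\varpi_v^{-m}\CO_v}(b)\,\psi^0(-b).
\end{equation}

The Fourier transform in $b$ identifies $\omega^0$ unitarily with
$\mathcal S(F_v^2)\otimes\mathcal S(F'_v)$. Here $\SL_2(F_v)$ acts on the
first factor by right translation, and on the second by the Weil
representation of $-\RN z$. Put $\mathbf e=(0,1)$ and
$U_v=\{g\in\SL_2(\CO_v):\mathbf eg\equiv\mathbf e\bmod\varpi_v^m\}$. The
transform of $\varphi_v$ is
\begin{equation}\label{eq:hat}
\widehat\varphi_v=\mathbf 1_{\mathbf eU_v}\otimes\mathbf 1_{\CO_v'^\times}.
\end{equation}
The second factor is fixed by $n(\CO_v)$ and by an open subgroup. So, for
large $m$, the group $U_v$ fixes both factors and lies in $U_0(\fn)_v$. Its
volume $\RN v^{-2m}$ is a unit.

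\medskip
Put $U=\prod U_v$, $\alpha=(\alpha_v)$ and $f_0=\Pi(\alpha)f$. For an adelic
similitude $h$, define
$$\theta(h)=\int_{[\SL_2]}\ \sum_{x\in X}\omega(g)(h\varphi)(x)\
\overline{f_0(gd_h)}\,dg .$$
On $B_\BA'^\times$ this function is invariant under $B'^\times$ and under
the centre, and $\theta(hh_\infty)=\varrho(h_\infty)^{-1}\theta(h)$. Its
restriction to $\widehat B'^\times$ is thus a form on $B'$. It is classical
that this lift realizes quadratic base change: at almost all primes,
$\theta$ has the Hecke eigenvalues of $f'$ (see \cite{Cog85,GI11}). By
strong multiplicity one, $\theta$ lies in the representation generated by
$\phi_{f'}$. Put
$$C=\pi^d/\zeta_F^S(2).$$

\begin{prop}\label{prop:lift}
\textup{(a)} The form $\theta/(C\Omega_f^\can)$ is integral, and $\theta$
has real coordinates.

\textup{(b)} The form $\theta$ is a scalar multiple of a translate of
$\phi_{f'}^{S'}$ by an element of $\prod_{w\in S'}\GL_2(F'_w)$.
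\end{prop}

\begin{proof}
(a) Let $h\in\widehat B'^\times$ with $h_p=1$. Put $\beta=d_h\alpha$ and
$\Gamma=\SL_2(F)\cap\beta U\beta^{-1}$. By \eqref{eq:commute}, the group
$\beta U\beta^{-1}$ fixes $h\varphi$. Strong approximation for $\SL_2$ then
shows that $\theta(h)$ is a real unit times
$$C\int_{\Gamma\backslash\fH^d}\Theta\,\overline{f_\beta}\,y^k\,d\mu,\qquad
\Theta(\tau)=\sum_{x\in X}(h\varphi^\infty)(x)P(x)e^{2\pi i\Tr(Q(x)\tau)} .$$
The coefficients of $\Theta$ lie in $V_k(\CO)$. For
$\gamma\in\SL_2(\CO_{F,(p)})$, the series $\Theta|_k\gamma$ is obtained by
applying $\omega(\gamma)^{-1}$ to $h\varphi^\infty$. This changes nothing
above $p$. At a prime $v\nmid p$, the Weil representation preserves
$\CO$-valued functions, since its formulas involve only finite sums, roots
of unity and powers of $\sqrt{\RN v}$. So Lemma \ref{lem:petersson} applies
to the coordinates of $\Theta$ in a basis of $V_k(\CO)$. This proves the
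integrality.

We have $\overline{\varphi^\infty(x)}=\varphi^\infty(-x)$ and $P(-x)=P(x)$,
so the coefficients of $\Theta$ have real coordinates. As $\beta$ is
diagonal, $f_\beta$ has real coefficients and $\diag(-1,1)$ normalizes
$\Gamma$. The substitution $\tau\mapsto-\bar\tau$ now shows that $\theta(h)$
has real coordinates.

(b) If $s(h_0)\in\widehat\CO_F^\times$, then $d_{h_0}$ fixes $f_0$. In that
case, translating $\theta$ by $h_0$ amounts to replacing $\varphi$ by
$h_0\varphi$. In particular, $\theta$ is spherical outside $S'$.

Let $v\in S$, and let $\delta$ generate the different of $F'_v/F_v$. In our
coordinates,
\begin{align*}
\diag(1,u)\cdot(a,z,b)&=(a\RN u,\ u^cz,\ b),\\
n(u)\cdot(a,z,b)&=(a,\ z+ua,\ b+\Tr(uz^c)+a\RN u).
\end{align*}
So $\diag(1,\CO_v'^\times)$ fixes $\varphi_v$. Moreover, since $m$ is large,
$n(u)$ multiplies $\varphi_v$ by $\psi^0(\Tr(uz^c))$ for all
$u\in(\varpi_v\delta)^{-1}\CO'_v$. On the support of $\varphi_v$ we have
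$z\in\CO_v'^\times$. Hence, at each $w\mid v$, the form $\theta$ is fixed by
the diagonal units and by $n(\delta^{-1}\CO_w)$, and its average over
$n((\varpi_w\delta)^{-1}\CO_w)$ is zero. In the Kirillov model, these
conditions define the line spanned by $\mathbf 1_{\delta\CO_w^\times}$. This
function is a translate of $\mathbf 1_{\CO_w^\times}$.
\end{proof}

\subsection{The norm of the lift}

Give each $X_v$ its self-dual measure, and give $[\SO(X)]$ volume $1$. For
$f_1,f_2\in\Pi$, put
$\langle f_1,f_2\rangle_h=\int_{[\SL_2]}(f_1\bar f_2)(gd_h)\,dg$. We use the
Rallis inner product formula \cite{Ral84} for an anisotropic space, where it
rests on the convergent Siegel--Weil formula \cite{KR88}; see also
\cite{GI11}. Applied to $h\varphi$ and $\Pi(d_h)f_0$, and rewritten by means
of \eqref{eq:commute}, it reads
\begin{equation}\label{eq:rallis}
\int_{[\SO(X)]}|\theta(h_1h)|^2dh_1=
\frac{L^S(1,\Ad f\otimes\chi)}{\zeta_F^S(2)\,\zeta_{F'}^S(2)}
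\int_{\SL_2(F_{S\cup\infty})}\langle\omega(g)\varphi,\varphi\rangle\,
\overline{\langle\Pi(g)f_0,f_0\rangle_h}\,dg .
\end{equation}
The formula is usually stated for $\mathrm O(X)$. The two averages agree,
because every pair of vectors in $X_v$ is fixed by an isometry of
determinant $-1$ whenever it comes from a pair in $X$.

\begin{prop}\label{prop:norm}
We have $I(\theta)\sim C^2\,\Omega_{f',1}\,I(\phi_{f'}^{S'})$.
\end{prop}

\begin{proof}
Average \eqref{eq:rallis} over $h$. Since $\theta$ has real coordinates, the
left side becomes a unit times $I(\theta)$. Modulo $F^\times$, the
similitude factors fill the kernel of $\chi$. So the average of
$\langle f_1,f_2\rangle_h$ is a fixed unit times
$\int_{[\PGL_2]}f_1\bar f_2\,(1+\chi\circ\det)$. The term with $\chi$
vanishes, as $\Pi\not\simeq\Pi\otimes\chi$ by condition 1. Therefore
\begin{equation}\label{eq:product}
I(\theta)\sim\frac{L^S(1,\Ad f\otimes\chi)}{\zeta_F^S(2)\,\zeta_{F'}^S(2)}\,
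\|f\|^2\prod_{v\in S\cup\infty}Z_v,\qquad
Z_v=\int_{\SL_2(F_v)}\langle\omega^0(g)\varphi_v,\varphi_v\rangle\,
\overline{\Psi_v(g)}\,dg .
\end{equation}
Here $\Psi_v(g)=\langle\Pi(g)f,f\rangle/\|f\|^2$, and $\omega^0=\omega$ at
the real places.

Let $v$ be real. The coordinates of $\varphi_v$ are lowest weight vectors of
weight $k$, so
$\langle\omega(g)\varphi_v,\varphi_v\rangle=\|\varphi_v\|^2\Psi_v(g)$. The
map $Q$ pushes the measure of $X_v$ forward to $4\pi^2t\,dt$. Hence
$$Z_v=4\pi^2(k-1)\int_0^\infty t^{k-1}e^{-4\pi t}dt\cdot
\pi\int_\fH\Big(\frac{4y}{|\tau+i|^2}\Big)^kd\mu
=\frac{16\pi^4\,\Gamma(k)}{(4\pi)^k}\sim\pi^{4-k}.$$

Let $v\in S$. At the cost of a unit, we use on $X_v$ the measure
$da\,dz\,db$ with $\vol(\CO'_v)=1$. The measure on $\SL_2(F_v)$ is the
product of $db$ on $n(F_v)$ and the additive measure on the bottom row
$\mathbf eg$. By \eqref{eq:hat},
$$\langle\omega^0(g)\varphi_v,\varphi_v\rangle=\int_{U_v}\Phi(ug)\,du,
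\qquad\text{where }\
\Phi(g)=\int_{\CO_v'^\times}(\omega^0(g)\widehat\varphi_v)(\mathbf e,z)\,dz .$$
The function $\Phi$ is supported on $n(F_v)U_v$. For $u\in U_v$ we have
$$\Phi(n(b)u)=\int_{\CO_v'^\times}\psi^0(-b\RN z)\,dz=\int_{F_v}\psi^0(by)D(y)\,dy,$$
where $D(y)\,dy$ is the image of the measure on $\CO_v'^\times$ under
$z\mapsto-\RN z$. This map is a submersion, so $D$ is locally constant, and
it is supported in $\CO_v^\times$. On the other hand, $\Psi_v$ is
bi-invariant under $U_v$, and
$\Psi_v(n(b))=\|\xi_v\|^{-2}\int\psi^0(by)|\xi_v(y)|^2|y|^{-1}dy$. Since
$\xi_v=1$ on $\CO_v^\times$, Fourier inversion gives
$$Z_v\sim\vol(U_v)^2\int_{F_v}\Phi(n(b))\,\overline{\Psi_v(n(b))}\,db
=\frac{\vol(U_v)^2}{\|\xi_v\|^2}\int_{F_v}D(y)|\xi_v(y)|^2\frac{dy}{|y|}
\sim\frac{\vol(\CO_v'^\times)}{\|\xi_v\|^2}.$$

Insert these values and \eqref{eq:RS} into \eqref{eq:product}. The factors
$\|\xi_v\|^2$ cancel. Using
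$L^S(s,\Ad f')=L^S(s,\Ad f)L^S(s,\Ad f\otimes\chi)$, we obtain
$$I(\theta)\sim C^2\cdot\pi^{(1-k)2d}\,\frac{L^S(1,\Ad f')}{\zeta_{F'}^S(2)}
\prod_{w\in S'}\vol(\CO_w^\times).$$
Lemma \ref{lem:depleted}(b) for $(F',f')$ finishes the proof.
\end{proof}

\begin{thm}\label{thm:lower}
We have $\Omega_{f',1}\in(\Omega_f^\can)^2\CO$, which is inequality
\eqref{eq:lower}.
\end{thm}

\begin{proof}
By Proposition \ref{prop:lift}(b), we may write $\theta=\kappa C\phi$, where
$\kappa\in\BC$ and $\phi$ is a translate of $\phi_{f'}^{S'}$ away from $p$.
By Lemma \ref{lem:depleted}(a), $\phi$ is primitive. So Proposition
\ref{prop:lift}(a) gives $\kappa\in\Omega_f^\can\CO$. Since
$I(\phi)=I(\phi_{f'}^{S'})\neq0$, Proposition \ref{prop:norm} gives
$\kappa^2\sim\Omega_{f',1}$.
\end{proof}

\section{Period and congruence number}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Each of the two alternatives in the definition of minimality implies that
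$\rho_f$ and $\bar\rho_f$ have the same conductor at $\fl$. As $p$ is odd,
each is preserved by a quadratic twist and by restriction to a subgroup of
index at most $2$. Ordinarity passes to $f\otimes\chi$ and $f'$, and
conditions 2 and 3 pass from $f$ to $f\otimes\chi$. So Corollary
\ref{cor:gross} applies to $f$, $f\otimes\chi$ and $f'$.

Let $a$, $a_\chi$ and $a'$ be the valuations of their canonical periods.
Proposition \ref{prop:upper} gives $a'\leq a+a_\chi$. Both $f$ and
$f\otimes\chi$ have base change $f'$, so Theorem \ref{thm:lower} gives
$a'\geq2a$ and $a'\geq2a_\chi$. Hence $a=a_\chi$ and $a'=2a$.
\end{proof}

We close with two consequences of the proof.

\begin{cor}
Under the assumptions of Theorem \ref{thm:main}, the form
$\theta/(C\Omega_f^\can)$ is primitive, and
$$\frac{\eta_{f'}}{\eta_f}\sim
\frac{\langle f',f'\rangle_\Pet}{\langle f,f\rangle_\Pet\,\Omega_f^\can}.$$
\end{cor}

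\begin{proof}
In the proof of Theorem \ref{thm:lower} we now have
$\kappa\sim\Omega_f^\can$, which gives the first assertion. The second is a
restatement of Theorem \ref{thm:main}.
\end{proof}

\begin{thebibliography}{CST14}

\bibitem[CST14]{CST14} L. Cai, J. Shu and Y. Tian, \emph{Explicit
Gross--Zagier and Waldspurger formulae}, Algebra Number Theory 8 (2014),
2523--2572.

\bibitem[CH18]{CH18} M. Chida and M.-L. Hsieh, \emph{Special values of
anticyclotomic $L$-functions for modular forms}, J. reine angew. Math. 741
(2018), 87--131.

\bibitem[Cog85]{Cog85} M. Cognet, \emph{Repr\'esentation de Weil et
changement de base quadratique}, Bull. Soc. Math. France 113 (1985),
403--457.

\bibitem[CV05]{CV05} C. Cornut and V. Vatsal, \emph{CM points and quaternion
algebras}, Doc. Math. 10 (2005), 263--309.

\bibitem[Dia97]{Dia97} F. Diamond, \emph{The Taylor--Wiles construction and
multiplicity one}, Invent. Math. 128 (1997), 379--391.

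\bibitem[Fuj]{Fuj} K. Fujiwara, \emph{Deformation rings and Hecke algebras
in the totally real case}, arXiv:math/0602606.

\bibitem[GI11]{GI11} W. T. Gan and A. Ichino, \emph{On endoscopy and the
refined Gross--Prasad conjecture for $(\mathrm{SO}_5,\mathrm{SO}_4)$},
J. Inst. Math. Jussieu 10 (2011), 235--324.

\bibitem[Gro87]{Gro87} B. Gross, \emph{Heights and the special values of
$L$-series}, CMS Conf. Proc. 7 (1987), 115--187.

\bibitem[Hid81]{Hid81} H. Hida, \emph{Congruences of cusp forms and special
values of their zeta functions}, Invent. Math. 63 (1981), 225--261.

\bibitem[Hid99]{Hid99} H. Hida, \emph{Non-critical values of adjoint
$L$-functions for $\mathrm{SL}(2)$}, Proc. Sympos. Pure Math. 66.1 (1999),
123--175.

\bibitem[Hid]{Hid} H. Hida, \emph{Adjoint $L$-value as a period integral and
the mass formula of Siegel--Shimura},
\url{https://www.math.ucla.edu/~hida/Pdv10.pdf}.

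\bibitem[Hun17]{Hung} P.-C. Hung, \emph{On the non-vanishing mod $\ell$ of
central $L$-values with anticyclotomic twists for Hilbert modular forms},
J. Number Theory 173 (2017), 170--209. Statements are quoted from
arXiv:2612.20898.

\bibitem[KR88]{KR88} S. Kudla and S. Rallis, \emph{On the Weil--Siegel
formula}, J. reine angew. Math. 387 (1988), 1--68.

\bibitem[LX]{LX} Q. Lv and B. Xie, \emph{Comparison of canonical periods
under base change}, arXiv:2512.08599.

\bibitem[PW11]{PW11} R. Pollack and T. Weston, \emph{On anticyclotomic
$\mu$-invariants of modular forms}, Compos. Math. 147 (2011), 1353--1381.

\bibitem[Pra06]{Pra06} K. Prasanna, \emph{Integrality of a ratio of
Petersson norms and level-lowering congruences}, Ann. of Math. 163 (2006),
901--967.

\bibitem[Ral84]{Ral84} S. Rallis, \emph{Injectivity properties of liftings
associated to Weil representations}, Compos. Math. 52 (1984), 139--169.

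\bibitem[TU22]{TU} J. Tilouine and E. Urban, \emph{Integral period relations
and congruences}, Algebra Number Theory 16 (2022); arXiv:1811.11166.

\bibitem[Vat03]{Vat03} V. Vatsal, \emph{Special values of anticyclotomic
$L$-functions}, Duke Math. J. 116 (2003), 219--261.

\bibitem[Wal85]{Wal85} J.-L. Waldspurger, \emph{Sur les valeurs de certaines
fonctions $L$ automorphes en leur centre de sym\'etrie}, Compos. Math. 54
(1985), 173--242.

\bibitem[Wan15]{Wan} X. Wan, \emph{The Iwasawa main conjecture for Hilbert
modular forms}, Forum Math. Sigma 3 (2015), e18.

\bibitem[Wang23]{Wang} H. Wang, \emph{On the anticyclotomic Iwasawa main
conjecture for Hilbert modular forms of parallel weights}, Ann. Math.
Qu\'ebec 47 (2023); arXiv:1909.12374.

\end{thebibliography}

\end{document}
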